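# Adaptivity Only Helps to Learn the Null Hypothesis in Composite Quantum Channel Discrimination: the Optimal Stein Exponent and Error Exponent Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an unknown quantum channel is promised to be one of two given channels, feeding its outputs back into later uses does not improve the Stein exponent. With composite hypotheses adaptivity can help, and the optimal adaptive exponent has been unknown. Bergh, Datta, and Salzmann asked in particular whether an advantage can persist when both hypotheses are convex sets. In this paper, the optimal adaptive Stein exponent is characterized for arbitrary compact sets of finite-dimensional quantum channels. It is attained by estimating the channel with a vanishing fraction of the uses and then running a parallel test. For convex sets even the estimation is unnecessary, so the answer to their question is negative. The main step shows that, for a fixed null channel, a parallel test can match the error exponents of an adaptive test against all alternatives at once. This also yields the optimal region of individual error exponents for sequential discrimination among finitely many channels with unrestricted quantum memory.

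## I. Introduction

A tester with repeated access to an unknown quantum channel can prepare all inputs in advance, possibly entangled, and measure all outputs jointly. Such a test is called *parallel*. An *adaptive* test may instead process each output coherently and use it in the next input. For two simple hypotheses, the two classes have the same optimal type-II error exponent under vanishing type-I error, called the Stein exponent [5]–[7].

Much less is known when each hypothesis is a set of channels. Bergh, Datta, and Salzmann [3] characterized the parallel exponent and gave an upper bound on the adaptive exponent that is not tight in general. They showed that adaptivity can help, and that for classical channels it does not help when both sets are convex. They left open whether the latter holds for quantum channels. The adaptive exponent itself was undetermined, even for one null channel against two alternatives.

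Our approach comes from the work of Hsu and Wang [2] on classical active sequential testing. They fix the declared hypothesis and track its error exponents against all alternatives separately. These exponents trade off through the choice of actions, and adaptivity serves only to find out which hypothesis the actions should be designed for. We show that the same structure holds for quantum channels, with parallel experiments as the actions.

Our contributions are the following.

1. For a simple null hypothesis and any set of alternatives, adaptive and parallel tests achieve the same families of individual error exponents (Theorem 1).
2. The optimal error exponent region for sequential discrimination among finitely many channels is a direct product, with one convex factor for each declared hypothesis (Theorem 2).
3. For compact sets, the adaptive Stein exponent is the infimum, over null channels, of the parallel exponent against the whole alternative set (Theorem 3).
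4. For compact convex sets, and for arbitrarily varying hypotheses, adaptivity gives no advantage (Theorem 4 and Corollary 1).

Given the viewpoint of [2], achievability is short, and the difficulty lies in the converse. The proof for simple hypotheses [7] replaces the tester's memory by a freshly prepared state that depends on the alternative. With several alternatives it produces several different inputs. We instead keep the memory and teleport it into channel uses that have already taken place. The teleportation almost always succeeds under the null hypothesis, and its effect under every other channel is controlled by an operator inequality.

### Literature review

Adaptive choice of experiments goes back to Chernoff [1]. Hayashi [4] showed that adaptivity does not improve the Stein exponent for two classical channels. The quantum version follows from the amortized divergence [5], [6] and the chain rule [7], and a non-asymptotic form appears in [8]. The strong converse for two channels was proved recently [9], [10], also beyond definite causal order [11].

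Recent composite results include a generalized Stein lemma for convex families of channels closed under tensor products [12] and a treatment of games with a jammer [13]. These are formulated for parallel tests. Sequential discrimination of two channels was studied in [14]. Already for states, composite exponents need regularization and can be smaller than the worst pairwise exponent [15], [16].

Several tools below are borrowed. The random purification channel is from [19], in the form given in [20]. The polynomial in Section VII is of the kind used for small-error approximation of the OR function [21], and its use to approximate a product projector appears, for example, in [22]. The averaging over scales in Lemma 4 follows an idea from online prediction [23], [24]. Lemma 3 is a barycentric spanner argument [25].

### Organization of this paper

Section II formulates the problem. Section III presents the results for simple null hypotheses, and Section IV presents the general results with an overview of the tests. Sections V and VI prove achievability and the converse. Section VII proves the key lemma, and Section VIII concludes.

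### Notations

All systems are finite-dimensional, logarithms are natural, $[m]=\{1,\dots,m\}$, and $h$ is the binary entropy. Identity maps on reference systems are omitted. An *effect* is an operator $0\le Q\le 1$. For linear maps, $\Phi\le\Psi$ means that $\Psi-\Phi$ is completely positive. We write $\mathrm{Ad}_G(X)=GXG^\dagger$ and $\mathcal R_Y(X)=\mathrm{Tr}[X]\,Y$.

The relative entropy of states is $D(\rho\|\sigma)$. For channels, $D(\mathcal N\|\mathcal M)=\sup_\nu D(\mathcal N(\nu)\|\mathcal M(\nu))$, where $\nu$ may include a reference. For a set $\mathcal T$ of channels, $\mathcal T_n=\mathrm{Conv}\{\mathcal M^{\otimes n}:\mathcal M\in\mathcal T\}$.

## II. Problem Formulation

### A. Statistical model

A black box implements an unknown channel from $A$ to $B$, the same at every use. The null and alternative hypotheses are nonempty sets $\mathcal S$ and $\mathcal T$ of such channels. No support or rank condition is imposed.

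### B. Adaptive, parallel, and sequential tests

**Definition 1 (Adaptive test).** An adaptive test with $n$ uses consists of a memory $R$, a state $\rho_1$ on $RA$, channels $\Theta_1,\dots,\Theta_{n-1}$ from $RB$ to $RA$, and an effect $Q$ on $RB$. If use $l$ is the channel $\mathcal M_l$, let $\sigma_1=\rho_1$ and $\sigma_{l+1}=\Theta_l(\mathcal M_l(\sigma_l))$. The test accepts the null hypothesis with probability
$$a(\mathcal M_1,\dots,\mathcal M_n)=\mathrm{Tr}[Q\,\mathcal M_n(\sigma_n)].$$
We abbreviate $a(\mathcal M)=a(\mathcal M,\dots,\mathcal M)$.

The function $a$ is affine in each argument and 1-Lipschitz in each argument for the diamond norm.

A *parallel experiment* with $k$ uses consists of a state on $RA^k$ and a measurement on $RB^k$ with finitely many outcomes. Its outcome distribution under $\mathcal M^{\otimes k}$ is denoted by $P_{\mathcal M}$. A *parallel test* is a parallel experiment with two outcomes, and is a special adaptive test.

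A *sequential test* among distinct channels $\mathcal N_0,\dots,\mathcal N_{K-1}$ applies a quantum instrument after each use. The instrument either declares an index or prepares the next memory and input. The memory may grow with time. Let $\tau$ be the number of uses, and let $\pi_{i|\theta}$ be the probability of declaring $i$ under $\mathcal N_\theta$.

### C. Error exponents

**Definition 2 (Profiles).** A *profile* is a bounded function $e:\mathcal T\to[0,\infty)$, with supremum $\|e\|$. A test with $n$ uses is *$\delta$-good* for $(\mathcal S,e)$ if
$$a(\mathcal N)\ge1-\delta\quad\forall\,\mathcal N\in\mathcal S,\qquad a(\mathcal M)\le \exp\{-n(e(\mathcal M)-\delta)\}\quad\forall\,\mathcal M\in\mathcal T.$$
The profile is *achievable* by a class of tests if, for every $\delta>0$ and all large $n$, the class contains a $\delta$-good test with $n$ uses.

The Stein exponents $E^{\rm ad}(\mathcal S,\mathcal T)$ and $E^{\rm par}(\mathcal S,\mathcal T)$ are the suprema of the constant profiles achievable by adaptive and parallel tests. They may be infinite. These are the exponents studied in [3].

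**Definition 3 (Sequential exponents).** A tuple $\{e_{i|\theta}\}_{i\ne\theta}$ of nonnegative reals is achievable if there are sequential tests, indexed by $T\ge1$, with $\mathbb E_\theta[\tau]\le T$ for all $\theta$, such that
$$\pi_{i|\theta}\to0,\qquad \liminf_{T\to\infty}\frac1T\log\frac1{\pi_{i|\theta}}\ge e_{i|\theta}\qquad\forall\, i\neq\theta.$$

## III. Main Results for Simple Null Hypotheses

### A. Tradeoffs among individual error exponents

We first explain why quantum feedback might be expected to escape the tradeoffs of [2].

**Example 1.** Let $|\varphi_\pm\rangle=\cos\vartheta|0\rangle\pm\sin\vartheta|1\rangle$, with $\vartheta$ small. The null channel discards its input qubit and outputs the flag "ok" together with $|0\rangle$. The alternative $\mathcal M_\pm$ measures its input in the basis $\{\varphi_\pm,\varphi_\pm^\perp\}$. It outputs "ok" with probability $\eta$ on the first outcome and with probability one on the second. It also outputs the qubit state $(1-\eta)\varphi_\pm+\eta\varphi_\pm^\perp$.

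The input $\varphi_+$ makes "ok" rare under $\mathcal M_+$, but under $\mathcal M_-$ it has probability at least $\sin^22\vartheta$. The input $\varphi_-$ does the reverse. This is the tradeoff between actions found in [2]. However, if each output qubit is fed into the next use, "ok" has probability at most $2\eta$ under *both* alternatives. Each alternative supplies the input that exposes it, and the tester never learns which one is present.

The following theorem shows that a parallel test can always reproduce such a gain.

**Theorem 1 (Simple null hypothesis).** *Let $\mathcal S=\{\mathcal N\}$, let $\mathcal T$ be any set of channels, and let $e$ be a profile. The following are equivalent.*

*(a) $e$ is achievable by adaptive tests.*

*(b) $e$ is achievable by parallel tests.*

*(c) For every $\delta>0$ there is a parallel experiment, with some number $k$ of uses, such that $D(P_{\mathcal N}\|P_{\mathcal M})\ge k(e(\mathcal M)-\delta)$ for all $\mathcal M\in\mathcal T$.*

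When $\mathcal T$ has one element, this recovers the equality of the two Stein exponents [5]–[7].

### B. The optimal error exponent region

For each index $i$, let $\zeta_i\subseteq\mathbb R_+^{K-1}$ be the closure of the union, over all $k$ and all parallel experiments with $k$ uses, of the sets
$$\Big\{(e_{i|\theta})_{\theta\ne i}\in\mathbb R_+^{K-1}:\ e_{i|\theta}\le\tfrac1kD(P_{\mathcal N_i}\|P_{\mathcal N_\theta})\ \ \forall\,\theta\ne i\Big\}.$$

**Theorem 2 (Sequential region).** *The set of achievable tuples is $\zeta_0\times\cdots\times\zeta_{K-1}$.*

**Remark 1.** Each $\zeta_i$ is convex, because divergences add when experiments are run side by side. For classical channels, the outcome of a parallel experiment is a randomized function of the input and output strings. Data processing then reduces $\zeta_i$ to a union over input frequencies, which is the region of [2, Theorem 1].

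## IV. Main Results in the General Setup

### A. The optimal Stein exponent

For compact $\mathcal T$, define
$$E(\mathcal N,\mathcal T)=\lim_{n\to\infty}\frac1n\inf_{\Omega\in\mathcal T_n}D(\mathcal N^{\otimes n}\|\Omega).\tag{1}$$
This limit exists and equals $E^{\rm par}(\{\mathcal N\},\mathcal T)$ [3]. A short proof is included in Section V-B.

**Theorem 3 (Adaptive Stein exponent).** *For compact $\mathcal S$ and $\mathcal T$,*
$$E^{\rm ad}(\mathcal S,\mathcal T)=\inf_{\mathcal N\in\mathcal S}E(\mathcal N,\mathcal T).$$
*The exponent is attained by two parallel stages, with only classical information passed from the first to the second.*

**Theorem 4 (Convex sets).** *If $\mathcal S$ and $\mathcal T$ are compact and convex, then $E^{\rm ad}(\mathcal S,\mathcal T)=E^{\rm par}(\mathcal S,\mathcal T)$.*

In the *arbitrarily varying* model, the conditions of Definition 2, with a constant profile, must hold for all sequences in $\mathcal S^n$ and $\mathcal T^n$.

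**Corollary 1.** *For any $\mathcal S$ and $\mathcal T$, the adaptive and parallel exponents in the arbitrarily varying model both equal $E^{\rm par}(\bar{\mathcal S},\bar{\mathcal T})$, where the bar denotes the closed convex hull.*

**Remark 2.** Theorem 4 fails without convexity, by the classical example in [3]. Theorem 3 shows that every such advantage comes from learning which null channel to test.

### B. Overview of the proposed tests

The test for Theorems 2 and 3 explores briefly and then runs the parallel test designed for the estimated hypothesis, in the spirit of [1], [2]. The estimate affects only the probability of correct acceptance. The type-II bound holds whichever test is selected.

For Theorem 1, we take $m$ copies of an adaptive test and perform all their channel uses at once. The memory is passed from one step to the next afterwards, using the following lemma.

**Lemma 1.** *Let $\rho$ be a state on $H$ and let $0<\gamma\le\frac12$. For all large $m$, there are a completely positive map $\Lambda$ on the operators of $H^{\otimes m}$ and a state $\nu$ on $H^{\otimes m}$ such that*

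*(i) $\Lambda\le\mathcal R_\nu$;*

*(ii) $\|\Lambda(\rho^{\otimes m})-\rho^{\otimes m}\|_1\le\gamma$;*

*(iii) $\Lambda(\sigma^{\otimes m})\le e^{3\gamma m}\big((1-\gamma)\sigma+\gamma\rho\big)^{\otimes m}$ for every state $\sigma$ on $H$.*

Property (i) allows $\Lambda$ to be implemented like post-selected teleportation, with its output system prepared before its input exists. Property (ii) says that the post-selection almost always succeeds under the null hypothesis. Property (iii) controls all alternatives at once.

For Theorem 4, we interleave copies of an adaptive test so that it tolerates a channel that changes between blocks. Convexity enters here. A mixture of actions, as in [2], then gives one input that works for every null channel.

## V. Proof of Achievability

### A. Preliminaries

We use three standard facts.

**Fact 1 (Quantum Stein lemma [17]).** If $r<D(\rho\|\sigma)$, there are effects $Q_k$ with $\mathrm{Tr}[Q_k\rho^{\otimes k}]\to1$ and $\mathrm{Tr}[Q_k\sigma^{\otimes k}]\le e^{-kr}$ for large $k$.

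**Fact 2 (Asymptotic equipartition [18, Ch. 6]).** If $D(\rho\|\sigma)<\infty$ and $\delta>0$, then for all large $k$ there is a state $\nu_k$ with $\|\nu_k-\rho^{\otimes k}\|_1\le\delta$ and $\nu_k\le e^{k(D(\rho\|\sigma)+\delta)}\sigma^{\otimes k}$.

**Fact 3 (Tomography).** For a compact set of states and a fixed accuracy, there are measurements on $k$ copies that return an element of the set within that accuracy, with probability tending to one uniformly over the set.

Fact 3 follows by repeating an informationally complete measurement and applying Hoeffding's inequality. Applied to Choi states, it gives a parallel estimate of a channel.

Next, let $0<\delta<\frac12$, and let $X$ count the successes in $k$ independent trials with success probability $p$. A union bound and Hoeffding's inequality give
$$\Pr\{X\ge(1-2\delta)k\}\ \begin{cases}\le 2^kp^{(1-2\delta)k}&\text{for all }p,\\ \ge1-e^{-2\delta^2k}&\text{if }p\ge1-\delta.\end{cases}\tag{2}$$

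**Lemma 2 (Repetition).** *Suppose a test with $n\ge1/\delta$ uses is $\delta$-good for $(\mathcal S,e)$, where $\delta<\frac12$. Then there is $c>0$ such that, for all large $n'$, some test with $n'$ uses satisfies*
$$a(\mathcal N)\ge1-e^{-cn'},\qquad a(\mathcal M)\le\exp\{-n'(e(\mathcal M)-(2+2\|e\|)\delta)\}$$
*on $\mathcal S$ and $\mathcal T$. It is parallel if the given test is parallel.*

*Proof.* Run the test $k=\lfloor n'/n\rfloor$ times, and accept if at least $(1-2\delta)k$ runs accept. Apply (2), together with $2^k\le e^{kn\delta\log2}$ and $(1-2\delta)(e(\mathcal M)-\delta)\ge e(\mathcal M)-\delta-2\|e\|\delta$. Since $\log 2<1$, the leftover uses are absorbed for large $n'$. ∎

Consequently, a profile is achievable as soon as, for arbitrarily small $\delta$, there is one $\delta$-good test with at least $1/\delta$ uses.

**Lemma 3 (Universal mixture).** *Let $\mathcal T$ be compact and let $d_m=(m+1)^{(\dim A\dim B)^2}$. There is $\Omega_m\in\mathcal T_m$ with $\mathcal M^{\otimes m}\le d_m\Omega_m$ for all $\mathcal M\in\mathcal T$.*

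*Proof.* The coordinates of $\mathcal M^{\otimes m}$ are monomials of degree $m$ in the $(\dim A\dim B)^2$ real coordinates of $\mathcal M$. Hence these maps span a real space of dimension $k\le d_m$. Choose $\mathcal M_1,\dots,\mathcal M_k\in\mathcal T$ maximizing the absolute determinant of $(\mathcal M_j^{\otimes m})_j$ in this space. By Cramer's rule, each $\mathcal M^{\otimes m}$ equals $\sum_jc_j\mathcal M_j^{\otimes m}$ with $|c_j|\le1$. Take $\Omega_m=\frac1k\sum_j\mathcal M_j^{\otimes m}$. ∎

### B. Parallel tests for a simple null hypothesis

*1) Equivalence of (b) and (c) in Theorem 1.* Any two-outcome test satisfies
$$D(P_{\mathcal N}\|P_{\mathcal M})\ge a(\mathcal N)\log\frac1{a(\mathcal M)}-\log2.\tag{3}$$
For a $\delta$-good test with $n\ge1/\delta$ uses, the right side is at least $n(e(\mathcal M)-(2+\|e\|)\delta)$. Thus (b) implies (c).

Conversely, repeat an experiment from (c) $j$ times. Accept if every outcome $y$ occurs at least $(1-\eta)jP_{\mathcal N}(y)$ times. Under $\mathcal N$ this has probability tending to one. An accepted empirical distribution $q$ satisfies $q\ge(1-\eta)P_{\mathcal N}$, so, with $\mathsf H$ the Shannon entropy,
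$$D(q\|P_{\mathcal M})\ge(1-\eta)D(P_{\mathcal N}\|P_{\mathcal M})+(1-\eta)\mathsf H(P_{\mathcal N})-\mathsf H(q).$$
The sum of the last two terms tends to zero with $\eta$, uniformly in $q$ and independently of $\mathcal M$. There are polynomially many empirical distributions, each of probability at most $e^{-jD(q\|P_{\mathcal M})}$. The test is therefore $2\delta$-good for small $\eta$ and large $j$, which gives (b). Clearly (b) implies (a).

*2) The formula (1).* Write $u_n=\inf_{\Omega\in\mathcal T_n}D(\mathcal N^{\otimes n}\|\Omega)$. If $r<u_n/n$, some input $\nu$ has $D(\mathcal N^{\otimes n}(\nu)\|\Omega_n(\nu))>nr$. Feed in $\nu^{\otimes k}$ and apply Fact 1. By Lemma 3, every $\mathcal M\in\mathcal T$ is accepted with probability at most $d_n^ke^{-knr}$. Hence
$$E^{\rm par}(\{\mathcal N\},\mathcal T)\ge(u_n-\log d_n)/n.$$
Conversely, a $\delta$-good parallel test for the constant $r$ accepts each $\Omega\in\mathcal T_n$ with probability at most $e^{-n(r-\delta)}$. Data processing and (3) give $u_n\ge(1-\delta)n(r-\delta)-\log2$. Since $\log d_n=o(n)$, the limit (1) exists and equals the parallel exponent.

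### C. Exploration followed by exploitation

*1) Theorem 3.* Let $0\le r<\inf_{\mathcal N\in\mathcal S}E(\mathcal N,\mathcal T)$ and fix a small $\delta$. Each $\mathcal N\in\mathcal S$ has a parallel test, with at least $1/\delta$ uses, that is $\frac\delta2$-good for $(\{\mathcal N\},r)$. By continuity, it is $\delta$-good on a neighborhood of $\mathcal N$. Finitely many such neighborhoods $U_1,\dots,U_J$ cover $\mathcal S$. By compactness, there is $\xi>0$ such that every ball of radius $\xi$ in $\mathcal S$ lies in some $U_j$.

Use $\lceil\sqrt n\rceil$ channel uses to obtain an estimate in $\mathcal S$. Select a $U_j$ containing the ball of radius $\xi$ around the estimate. On the remaining uses, run the test that Lemma 2 provides for $U_j$.

By Fact 3, the type-I error tends to zero uniformly over $\mathcal S$. Whichever $j$ is selected, the type-II error is at most $\exp\{-(n-\lceil\sqrt n\rceil)(r-(2+2r)\delta)\}$. Since $\delta$ is arbitrary, $r$ is achievable.

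*2) Theorem 2.* Take a tuple in $\prod_i\zeta_i$. By the implication from (c) to (b), for each $i$ the profile $\mathcal N_\theta\mapsto e_{i|\theta}$ is achievable by parallel tests with null hypothesis $\mathcal N_i$.

Run independent rounds of $n=\lfloor(1-\delta)T\rfloor$ uses. In each round, estimate the index from $\lceil\sqrt n\rceil$ uses. If the estimate is $i$, run a $\frac\delta2$-good test for $\mathcal N_i$ on the remaining uses. Stop and declare $i$ if it accepts.

For large $T$, each round stops with probability at least $1-\delta$ under every hypothesis, so $\mathbb E_\theta[\tau]\le T$. Writing $a_i$ for the acceptance probability of the test for $\mathcal N_i$, we have
$$\pi_{i|\theta}\le\frac{\Pr_\theta\{\text{estimate}=i\}\,a_i(\mathcal N_\theta)}{1-\delta}.$$
This vanishes and has exponent at least $(1-\delta)(e_{i|\theta}-\delta)$. Let $\delta$ tend to zero slowly with $T$. For small $T$, guess after one use. ∎

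## VI. Proof of Converse

### A. Parallel simulation of an adaptive test

We prove that (a) implies (b) in Theorem 1. Take an adaptive $\delta$-good test with $n\ge1/\delta$ uses and $\delta<\frac12$. Let $\rho_l$ be its state on $H=RA$ just before use $l$ when the channel is $\mathcal N$. Choose $\gamma>0$ with
$$n\gamma\le\min\{\delta/2,\ e^{-n\|e\|}\}.\tag{4}$$
For large $m$ and $l=2,\dots,n$, let $\Lambda_l$ and $\nu_l$ be given by Lemma 1 for $\rho_l$.

*1) Implementing $\Lambda_l$.* Drop the index $l$. Let $|\nu\rangle=\sum_j\sqrt{\lambda_j}|j\rangle_C|j\rangle$ purify $\nu$, where the $|j\rangle$ form an eigenbasis of its support. Let $O\cong H^{\otimes m}$ be the input system of $\Lambda$, and let $J=\sum_{x,y}|x\rangle\langle y|\otimes\Lambda(|x\rangle\langle y|)$. Property (i) says that $0\le J\le1\otimes\nu$. Hence
$$G=\big((1\otimes\nu^{-1/2})J(1\otimes\nu^{-1/2})\big)^{\mathsf T}$$
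is an effect on $OC$, where the inverse is taken on the support. Evaluation on matrix units gives
$$\mathrm{Tr}_{OC}\big[G\,(X\otimes|\nu\rangle\langle\nu|)\big]=\Lambda(X).\tag{5}$$

*2) The parallel test.* Prepare $n$ layers, each containing $m$ copies of $H$. Layer 1 is in the state $\rho_1^{\otimes m}$. For $l\ge2$, layer $l$ and its purifying system $C_l$ are in the state $|\nu_l\rangle$. Send all $nm$ systems $A$ through the channel at once.

Then, for $l=1,\dots,n-1$, apply $\Theta_l^{\otimes m}$ to the output of layer $l$. Measure $\{G_{l+1},1-G_{l+1}\}$ on the result together with $C_{l+1}$, and reject on the second outcome. Finally, measure $\{Q,1-Q\}$ on each of the $m$ outputs of layer $n$. Accept if at least $(1-2\delta)m$ of them give $Q$.

The measurement of $G_{l+1}$ does not act on layer $l+1$, so it commutes with the channel uses there. By (5), the acceptance probability under $\mathcal M$ can be computed as if the unnormalized states
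$$\omega_1=\rho_1^{\otimes m},\qquad\omega_{l+1}=\Lambda_{l+1}\big((\Theta_l\circ\mathcal M)^{\otimes m}(\omega_l)\big)$$
entered the successive layers.

*3) Error probabilities.* Each $\Lambda_l$ is completely positive and trace non-increasing, so it contracts the trace norm. Under $\mathcal N$, property (ii) gives $\|\omega_n-\rho_n^{\otimes m}\|_1\le n\gamma$. By (2) and (4), the test accepts with probability at least $1-\delta$ for large $m$.

Under any $\mathcal M$, define
$$\tilde\sigma_1=\rho_1,\qquad\tilde\sigma_{l+1}=(1-\gamma)\Theta_l(\mathcal M(\tilde\sigma_l))+\gamma\rho_{l+1}.$$
Property (iii) and positivity give $\omega_l\le e^{3(l-1)\gamma m}\tilde\sigma_l^{\otimes m}$ by induction. Moreover, $\tilde\sigma_n$ equals $(1-\gamma)^{n-1}\sigma_n$ plus a positive operator of trace at most $n\gamma$. Therefore
$$\mathrm{Tr}[Q\mathcal M(\tilde\sigma_n)]\le a(\mathcal M)+n\gamma\le2e^{-n(e(\mathcal M)-\delta)}.$$
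By (2), the parallel test accepts $\mathcal M\in\mathcal T$ with probability at most
$$e^{3n\gamma m}\,4^m\,e^{-(1-2\delta)nm(e(\mathcal M)-\delta)}\le\exp\{-nm(e(\mathcal M)-(6+2\|e\|)\delta)\}.$$
Neither the test nor the required size of $m$ depends on $\mathcal M$. Lemma 2 completes the proof of Theorem 1. ∎

### B. Converse parts of Theorems 2 and 3

For every $\mathcal N\in\mathcal S$, Theorem 1 gives
$$E^{\rm ad}(\mathcal S,\mathcal T)\le E^{\rm ad}(\{\mathcal N\},\mathcal T)=E(\mathcal N,\mathcal T).$$
This completes the proof of Theorem 3.

For Theorem 2, take an achievable tuple and fix $i$ and a small $\delta$. Choose $T\ge1/\delta$ so large that $i$ is declared with probability at least $1-\delta$ under $\mathcal N_i$, and $\pi_{i|\theta}\le e^{-T(e_{i|\theta}-\delta)}$ for all $\theta\ne i$.

Run the sequential test $k$ times in succession, with a total budget of $\lceil(1+\delta)kT\rceil$ uses. Accept if all runs finish within the budget and at least $(1-2\delta)k$ of them declare $i$. This is an adaptive test of fixed length.

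Under $\mathcal N_i$, its acceptance probability tends to one as $k\to\infty$, by the law of large numbers and (2). Under $\mathcal N_\theta$, it is at most $2^k\pi_{i|\theta}^{(1-2\delta)k}$. For large $k$ the test is thus $(2+4\max_\theta e_{i|\theta})\delta$-good for the profile $\mathcal N_\theta\mapsto e_{i|\theta}$. By Lemma 2 and Theorem 1(c), $(e_{i|\theta})_{\theta\ne i}\in\zeta_i$. ∎

### C. Convex sets

The proof of Theorem 4 uses the following schedule, constructed in Appendix A.

**Lemma 4.** *Let $n\ge2$ and $\eta>0$. There are an integer $L$ and a random tuple $t_1<\dots<t_n$ in $[L]$, with rational probabilities, satisfying the following.*

*1. Each element of $[L]$ occurs in the tuple with probability $n/L$.*

*2. For every adaptive test with $n$ uses, every convex set $\mathcal C$ of channels, and all $\mathcal M_1,\dots,\mathcal M_L\in\mathcal C$,*
$$\inf_{\mathcal M\in\mathcal C}a(\mathcal M)-\eta\le\mathbb E\,a(\mathcal M_{t_1},\dots,\mathcal M_{t_n})\le\sup_{\mathcal M\in\mathcal C}a(\mathcal M)+\eta.$$

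Let $0<r<E^{\rm ad}(\mathcal S,\mathcal T)$. Take $\delta$ so small that $r'=r-(3+2r)\delta$ is positive, and take an adaptive $\delta$-good test with $n\ge1/\delta$ uses. Put $\beta=e^{-n(r-\delta)}$ and apply Lemma 4 with $\eta=\min\{\delta,\beta\}$.

*1) Interleaving.* Choose $m$ with $\log d_m\le\delta m$ such that some list of $q=mL/n$ tuples has exactly the distribution in Lemma 4. Every sufficiently large multiple of a fixed integer will do. Each $t\in[L]$ then occurs in exactly $m$ tuples.

Run one copy of the test for each tuple. In round $t$, perform in parallel the next channel use of the $m$ copies whose tuples contain $t$. This is an adaptive protocol with $L$ calls to a channel from $A^m$ to $B^m$. Let $X$ be the number of accepting copies.

If round $t$ calls $\mathcal N_t^{\otimes m}$ with $\mathcal N_t\in\mathcal S$, Lemma 4 gives $\mathbb EX\ge(1-2\delta)q$. If it calls $\mathcal M_t^{\otimes m}$ with $\mathcal M_t\in\mathcal T$, the copies are independent, and their acceptance probabilities $a_1,\dots,a_q$ have average at most $2\beta$. The arithmetic-geometric mean inequality then gives
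$$\mathbb E\,\beta^{-X}\le\prod_{u=1}^q(1+a_u/\beta)\le3^q.$$

The protocol is affine in each call. The first bound therefore holds when every round calls a given $\Phi\in\mathcal S_m$, and the second holds when every round calls $\Omega_m$. Let $P$ and $P'$ be the two laws of $X$. The variational formula for relative entropy yields
$$D(P\|P')\ge q\big[(1-2\delta)n(r-\delta)-\log3\big]>Lmr'.$$

The two protocols start in the same state, and the operations between calls cannot increase relative entropy. As in [5], some call must therefore increase it by more than $mr'$. Thus, for each $\Phi\in\mathcal S_m$, there are states $\rho,\sigma$ with $D(\rho\|\sigma)<\infty$ and
$$f_{\rho,\sigma}(\Phi):=D(\Phi(\rho)\|\Omega_m(\sigma))-D(\rho\|\sigma)>mr'.\tag{6}$$

*2) One pair for all null channels.* Each $f_{\rho,\sigma}$ is convex, lower semicontinuous, and bounded below on the compact convex set $\mathcal S_m$. By compactness, finitely many pairs $(\rho_j,\sigma_j)$, $j\in[J]$, suffice in (6). Call their functions $f_j$. The set
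$$Y=\{y\in\mathbb R^J:\ \text{some }\Phi\in\mathcal S_m\text{ has }f_j(\Phi)\le y_j\text{ for all }j\}$$
is closed, convex, upward closed, and bounded below. It does not contain $(mr',\dots,mr')$.

Strict separation gives a probability vector $\lambda$ with $\inf_{y\in Y}\sum_j\lambda_jy_j>mr'$. A small perturbation makes every $\lambda_j$ positive. If $Y$ is empty, take $\lambda$ uniform. In either case, $\sum_j\lambda_jf_j>mr'$ on all of $\mathcal S_m$, including the points where some $f_j$ is infinite.

Set $\rho=\bigoplus_j\lambda_j\rho_j$ and $\sigma=\bigoplus_j\lambda_j\sigma_j$, with the label $j$ kept in the reference. Then $f_{\rho,\sigma}=\sum_j\lambda_jf_j$. Writing $\Delta=D(\rho\|\sigma)$, we obtain
$$D(\mathcal N^{\otimes m}(\rho)\|\Omega_m(\sigma))\ge mr'+\Delta\qquad\forall\,\mathcal N\in\mathcal S.\tag{7}$$

*3) The parallel test.* Apply Theorem 3 with a one-dimensional input system, where it is the quantum Sanov theorem [26]. By (7), for all large $k$ there is an effect $Q_k$ with
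$$\mathrm{Tr}\big[Q_k\,\mathcal N^{\otimes m}(\rho)^{\otimes k}\big]\ge1-\delta\quad\forall\,\mathcal N\in\mathcal S,\qquad\mathrm{Tr}\big[Q_k\,\Omega_m(\sigma)^{\otimes k}\big]\le e^{-k(mr'+\Delta-\delta)}.$$
Following [7], feed the state $\nu_k$ of Fact 2 into $mk$ parallel uses, and measure $Q_k$. The type-I error is at most $2\delta$. For every $\mathcal M\in\mathcal T$,
$$\mathcal M^{\otimes mk}(\nu_k)\le d_m^k\,e^{k(\Delta+\delta)}\,\Omega_m(\sigma)^{\otimes k},$$
so the type-II error is at most $e^{-mk(r'-3\delta)}$. The test is $(6+2r)\delta$-good. Lemma 2 gives $E^{\rm par}(\mathcal S,\mathcal T)\ge r$, which proves Theorem 4. ∎

## VII. Proof of Lemma 1

Let $H'\cong H$, $V=H\otimes H'$, and $d=\dim V$. Choose an orthonormal basis $|0\rangle,\dots,|d-1\rangle$ of $V$ in which $|0\rangle$ purifies $\rho$, and put $\psi=|0\rangle\langle0|$. Fix $\epsilon\in(0,\frac14)$ with
$$3h(\epsilon)+\epsilon\log(4d)+2\epsilon\log(1/\gamma)\le\gamma/2.\tag{8}$$

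### A. A low-degree approximation of $\psi^{\otimes m}$

Choose $\alpha\in(0,\epsilon/4)$ with $h(\alpha)<\epsilon\sqrt\alpha/2$, and put $c=\epsilon\sqrt\alpha/4$. Let $u=\lceil\alpha m\rceil$ and $b=\lfloor\epsilon m/2\rfloor$. With $T_b$ the Chebyshev polynomial, define
$$p(x)=\prod_{j=1}^u\Big(1-\frac xj\Big)\cdot\frac{T_b\big(\frac{m+u-2x}{m-u}\big)}{T_b\big(\frac{m+u}{m-u}\big)}.$$
For large $m$, its degree is at most $\epsilon m$. Also $p(0)=1$ and $p(1)=\dots=p(u)=0$.

For an integer $u<x\le m$, the product has modulus $\binom{x-1}{u}\le e^{mh(u/m)}$, and the numerator has modulus at most one. The denominator is at least
$$\frac12\left(\frac{1+\sqrt{u/m}}{1-\sqrt{u/m}}\right)^b\ge\frac12e^{2b\sqrt\alpha}.$$
Hence $|p(x)|\le e^{-cm}$ for all $x\in[m]$ when $m$ is large.

Let $\psi_i$ act as $\psi$ on the $i$-th factor of $V^{\otimes m}$, and put $F=p\big(\sum_i(1-\psi_i)\big)$. Then
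$$\|F-\psi^{\otimes m}\|_\infty\le e^{-cm},\qquad F=\sum_{I\subseteq[m],\,|I|\le\epsilon m}c_I\prod_{i\in I}\psi_i.\tag{9}$$
The $c_I$ are the multilinear coefficients of a function bounded by one on $\{0,1\}^m$. Möbius inversion gives $|c_I|\le2^{|I|}$, so
$$Z:=\sum_I|c_I|\le2^{\epsilon m}e^{mh(\epsilon)}.$$

### B. The map for pure states

Choose $\eta\in(0,\epsilon)$ with $h(\eta)+\eta\log d\le c$. Let $\Pi$ project onto the symmetric subspace of $V^{\otimes m}$, whose dimension is $s\le(m+1)^d$. Let $\mathcal V$ consist of its occupation-number basis vectors with at most $\eta m$ factors different from $|0\rangle$.

Each $v\in\mathcal V$ is the normalized sum of the $w_v$ distinct rearrangements of a word $i_1\dots i_k0\dots0$, where $k\le\eta m$ and all $i_j\ne0$. We have
$$w_v\le e^{m(h(\eta)+\eta\log d)}\le e^{cm}.$$
Define
$$A_v=\sqrt{w_v}\;|0\rangle\langle i_1|\otimes\dots\otimes|0\rangle\langle i_k|\otimes1,\qquad L_v=FA_v\Pi,\qquad\Gamma=\sum_{v\in\mathcal V}\mathrm{Ad}_{L_v}.$$
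By symmetry, $\langle0^m|A_v\Pi=\langle v|$. It follows from (9) that
$$L_v=|0^m\rangle\langle v|+E_v,\qquad\|E_v\|_\infty\le e^{-cm/2},\qquad\operatorname{rank}E_v\le s.\tag{10}$$

*1) Domination by a replacer.* For any operators $G$ and $E$,
$$\mathrm{Ad}_{G+E}\le(1+\tfrac1m)\mathrm{Ad}_G+(1+m)\mathrm{Ad}_E,$$
because the difference is $\mathrm{Ad}_{G/\sqrt m-\sqrt mE}$. Orthonormality of $\mathcal V$ gives $\sum_v\mathrm{Ad}_{|0^m\rangle\langle v|}\le\mathcal R_{\psi^{\otimes m}}$. Applying the Cauchy–Schwarz inequality to the singular value decomposition of $E_v$ gives $\mathrm{Ad}_{E_v}\le s\,\mathcal R_{E_vE_v^\dagger}$. Therefore
$$\Gamma\le\mathcal R_Y,\qquad Y=(1+\tfrac1m)\psi^{\otimes m}+(1+m)s\sum_vE_vE_v^\dagger,\tag{11}$$
and
$$1\le\mathrm{Tr}\,Y\le1+\tfrac1m+(1+m)s^3e^{-cm}\longrightarrow1.$$

*2) Pure states close to $\psi$.* Let $\varphi=|\varphi\rangle\langle\varphi|$ satisfy $|\langle0|\varphi\rangle|^2\ge1-\eta/2$. The sum $\sum_v\langle v|\varphi^{\otimes m}|v\rangle$ is the probability that a binomial variable with mean at most $\eta m/2$ is at most $\eta m$. It is thus at least $1-e^{-\eta^2m/2}$. By (10),
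$$\|\Gamma(\varphi^{\otimes m})-\psi^{\otimes m}\|_1\le e^{-\eta^2m/2}+3se^{-cm/2}\longrightarrow0.\tag{12}$$

*3) Arbitrary pure states.* For $I\subseteq[m]$, let $|\varphi_I\rangle$ be the product vector with $|0\rangle$ in the positions of $I$ and $|\varphi\rangle$ elsewhere. By (9),
$$L_v|\varphi\rangle^{\otimes m}=\sqrt{w_v}\sum_Ic_Iz_I\,|\varphi_{I\cup[k]}\rangle$$
for scalars $z_I$ with $|z_I|\le1$. Put $\chi=(1-\gamma)\varphi+\gamma\psi$. Since $|I\cup[k]|\le2\epsilon m$,
$$|\varphi_{I\cup[k]}\rangle\langle\varphi_{I\cup[k]}|\le\gamma^{-2\epsilon m}(1-\gamma)^{-m}\chi^{\otimes m}.$$
Now apply the Cauchy–Schwarz inequality with weights $|c_I|$ and sum over $v$. Using (8), $\eta<\epsilon$, and $(1-\gamma)^{-1}\le e^{2\gamma}$, we get
$$\Gamma(\varphi^{\otimes m})\le s\,\big(\max_vw_v\big)Z^2\gamma^{-2\epsilon m}(1-\gamma)^{-m}\chi^{\otimes m}\le s\,e^{5\gamma m/2}\chi^{\otimes m}.\tag{13}$$

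### C. From pure states to mixed states

We first recall the random purification channel [19], [20]. Let $|\Xi\rangle=\sum_i|ii\rangle\in V$, let $\Xi=|\Xi\rangle\langle\Xi|$, and average over Haar-random unitaries on $H'$:
$$W=\int\big(\mathrm{Ad}_{1\otimes U}(\Xi)\big)^{\otimes m}dU.$$
The partial trace of $W$ over $H'^{\otimes m}$ is the identity, so $\mathcal P(X)=\sqrt W(X\otimes1)\sqrt W$ is a channel.

The operator $W$ commutes with $G^{\otimes m}\otimes1$ for every unitary $G$ on $H$. It then does so for every operator $G$, since a polynomial in the entries of $G$ that vanishes on all unitaries is zero. Consequently
$$\mathcal P(\sigma^{\otimes m})=\int\big(\mathrm{Ad}_{\sqrt\sigma\otimes U}(\Xi)\big)^{\otimes m}dU,$$
which is a mixture of tensor powers of purifications of $\sigma$.

The purifications of $\rho$ in $V$ form one compact orbit under the unitaries on $H'$. By Fact 3, there is a measurement on a fixed number $m_0$ of copies that returns a unitary $U$ on $H'$ with the following property. For every purification $\varphi$ of $\rho$,
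$$\Pr\{|\langle0|(1\otimes U)|\varphi\rangle|^2\ge1-\eta/2\}\ge1-\gamma/4.$$

Let $m'=m-m_0$. Define the channel $\mathcal A$ that applies $\mathcal P$, measures the first $m_0$ copies in this way, discards them, and applies $1\otimes U$ to each remaining copy. For every $\sigma$, the state $\mathcal A(\sigma^{\otimes m})$ is a mixture of states $\varphi^{\otimes m'}$ in which $\varphi$ purifies $\sigma$.

Take $\Gamma$ and $Y$ from Section VII-B for $m'$ copies, and set
$$\Lambda(X)=\rho^{\otimes m_0}\otimes\frac{\mathrm{Tr}_{H'^{\otimes m'}}\Gamma(\mathcal A(X))}{\mathrm{Tr}\,Y},\qquad\nu=\rho^{\otimes m_0}\otimes\frac{\mathrm{Tr}_{H'^{\otimes m'}}Y}{\mathrm{Tr}\,Y}.$$

Property (i) follows from (11), since $\mathcal A$ preserves the trace.

For (ii), all but a fraction $\gamma/4$ of the mixture $\mathcal A(\rho^{\otimes m})$ satisfies the hypothesis of (12). The remainder contributes at most $\gamma/2$ to the trace norm. The total is at most $\gamma/2+o(1)$.

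For (iii), put $\tilde\sigma=(1-\gamma)\sigma+\gamma\rho$. For every purification $\varphi$ of $\sigma$, the partial trace of $\chi$ is $\tilde\sigma$. Also $\rho\le\tilde\sigma/\gamma$. By (13),
$$\Lambda(\sigma^{\otimes m})\le\gamma^{-m_0}(m+1)^de^{5\gamma m/2}\,\tilde\sigma^{\otimes m}\le e^{3\gamma m}\,\tilde\sigma^{\otimes m}$$
for all large $m$, uniformly in $\sigma$. ∎

## VIII. Conclusion

We have determined the adaptive Stein exponent for composite quantum channel discrimination and the individual error exponent region for sequential discrimination among finitely many channels. Once the declared hypothesis is fixed, quantum feedback achieves no tradeoff beyond those of parallel experiments. For convex hypotheses it gives no advantage at all.

Two limitations remain. The formulas are regularized, as is already necessary for two channels [7] and for composite hypotheses about states [15]. The results also concern vanishing type-I error, and we do not prove a strong converse. It would be interesting to know whether the methods of [9]–[12] give one for alternative sets that are not convex.

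## Appendix

### A. Proof of Lemma 4

Let $L=n^g$, and identify $[L]$, from left to right, with the leaves of the complete $n$-ary tree of depth $g$. Choose a depth uniformly from $\{0,\dots,g-1\}$, and then a uniform vertex $v$ at that depth. Call its children $v_1,\dots,v_n$. Independently for each $i$, let $t_i$ be a uniform leaf below $v_i$. Given the depth $j$, each leaf is chosen with probability $n^{-j}n^{-(g-j-1)}=n/L$.

Let $\bar{\mathcal M}_v\in\mathcal C$ be the average of the channels at the leaves below $v$. Since $a$ is affine in each argument,
$$\mathbb E[a(\mathcal M_{t_1},\dots,\mathcal M_{t_n})\mid v]=a(\bar{\mathcal M}_{v_1},\dots,\bar{\mathcal M}_{v_n}).$$
This differs from $a(\bar{\mathcal M}_v)$ by at most $\sum_i\|\bar{\mathcal M}_{v_i}-\bar{\mathcal M}_v\|_\diamond$.

Along a uniform path from the root, the Choi matrices of these averages form a martingale with Hilbert–Schmidt norm at most $\dim A$. The expected squared norms of its $g$ increments therefore sum to at most $(\dim A)^2$. The diamond norm of a map is at most $\sqrt{\dim A\dim B}$ times the Hilbert–Schmidt norm of its Choi matrix. By the Cauchy–Schwarz inequality,
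$$\mathbb E\sum_i\|\bar{\mathcal M}_{v_i}-\bar{\mathcal M}_v\|_\diamond\le n\dim A\sqrt{\dim A\dim B/g}.$$
This is at most $\eta$ for large $g$. ∎

### B. Proof of Corollary 1

A test that is good for all sequences from $\mathcal S$ and $\mathcal T$ is good for constant sequences from $\bar{\mathcal S}$ and $\bar{\mathcal T}$, because $a$ is continuous and affine in each argument. Theorem 4 then gives the upper bound.

For the lower bound, let $\mathcal C$ be compact and convex, let $\eta>0$, and take $\mathcal M_0$ in the relative interior of $\mathcal C$. The compact set $e^{-\eta}\mathcal C+(1-e^{-\eta})\mathcal M_0$ lies in the relative interior. It is therefore contained in a polytope with vertices $\mathcal W_1,\dots,\mathcal W_k\in\mathcal C$. In particular, every $\mathcal M\in\mathcal C$ is at most $e^\eta$ times a mixture of these vertices.

Consider a tensor product of $n$ vertices with frequencies $p$. Its average over permutations is at most $(n+1)^k(\sum_jp_j\mathcal W_j)^{\otimes n}$, since the type class of $p$ has probability at least $(n+1)^{-k}$ under $p^{\otimes n}$. Hence the permutation average of any product of $n$ elements of $\mathcal C$ is at most $e^{\eta n}(n+1)^k$ times an element of $\mathcal C_n$.

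Now let $r<E^{\rm par}(\bar{\mathcal S},\bar{\mathcal T})$ and $\delta>0$. Lemma 2 gives parallel tests with type-I error at most $e^{-cn}$ and type-II error at most $e^{-n(r-\delta)}$. Permute the uses uniformly at random, and apply the preceding bound to $\bar{\mathcal S}$ and $\bar{\mathcal T}$ with $\eta<\min\{c,\delta\}$. Against arbitrary sequences, the type-I error still vanishes and the type-II exponent is at least $r-2\delta$. ∎
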